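\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\av#1{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Perforation estimates for the Makai--Hayman constant]{Perforation estimates for the Makai--Hayman constant and the hexagonal lattice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 49Q10. Secondary: 35P15, 35J92, 52C15}
\keywords{Inradius, $q$-Laplacian, shape optimization, cylinders, hexagonal lattice}

\begin{document}

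\begin{abstract}
We study the best constant in the lower bound for the first Dirichlet eigenvalue of the $q$-Laplacian in terms of the inradius, among all open subsets of $\R^N$, for $q>N$. By perforating cylinders and boundaries, we prove that this constant strictly decreases with the dimension and that, for $N\ge2$, no set of finite measure attains it. In the plane, we show that the complement of the hexagonal lattice is optimal when $q$ is close to $2$, and is not optimal when $q$ is large. These results answer questions of Briani--Buttazzo--Prinari (\emph{Ann.\ Mat.\ Pura Appl.}\ (2023)).
\end{abstract}

\maketitle

\section{Introduction}

The inradius of an open set $\Omega\subseteq\R^N$ and the first Dirichlet eigenvalue of its $q$-Laplacian are
\[
\rho(\Omega):=\sup_{x\in\Omega}\dist(x,\Omega^c)\,,\qquad
\lambda_q(\Omega):=\inf\left\{\int_\Omega|\nabla u|^q\,:\,u\in C_c^\infty(\Omega),\ \|u\|_q=1\right\}.
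\]
Comparison with a ball bounds $\lambda_q\rho^q$ from above. A bound from below goes back to Makai~\cite{Mak} and Hayman~\cite{Hay}, for $q=2$ and simply connected planar sets. For arbitrary open sets such a bound holds when $q>N$, because points then have positive capacity, see~\cite{BBP,BB,BPZ,Pol}. In other words,
\begin{equation}\label{eq:gamma}
\gamma_{N,q}:=\inf\big\{\lambda_q(\Omega)\rho(\Omega)^q\,:\,\Omega\subseteq\R^N\text{ open},\ 0<\rho(\Omega)<\infty\big\}>0\qquad\text{for $q>N$.}
\end{equation}
Exhaustion shows that the infimum is unchanged if only bounded sets compete. Hardy's inequality gives $\gamma_{N,q}\ge(1-N/q)^q$, see~\cite{BPZ}, and Bozzola and Brasco~\cite{BB} obtained bounds with the correct order of vanishing as $q\searrow N$. Among convex sets the best constant is the one-dimensional one, $\gamma_{1,q}$, see~\cite{Kaj}. We are not aware of any $N\ge2$ and $q>N$ for which the exact value of $\gamma_{N,q}$ was known.

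Problem~\eqref{eq:gamma} is the endpoint of a family studied by Briani, Buttazzo and Prinari~\cite{BBP}. For $q<p\le\infty$ they considered the generalized Cheeger ratio
\[
F_{p,q}[\Omega]:=\frac{\lambda_p(\Omega)^{1/p}}{\lambda_q(\Omega)^{1/q}}\,,
\]
where the numerator is read as $1/\rho(\Omega)$ if $p=\infty$. They proved that its supremum $M_N(p,q)$ over open sets of finite measure is finite if $q>N$. Notice that $M_N(\infty,q)=\gamma_{N,q}^{-1/q}$. Among the open problems closing~\cite{BBP}, they ask for a characterization of $M_N(p,q)$, and express the belief that it is not attained. They expect maximizing sequences to be domains with more and more points removed, and ask whether in the plane these points are the centers of a hexagonal tiling.

The corresponding problems for convex sets have seen much progress. The supremum was recently determined by Della Pietra~\cite{DP}. For $q=1$, Pratelli and Saracco~\cite{PS} proved that the infimum is attained in every dimension. Their key idea is to pass to a cylinder and cut it at length $L$. The Cheeger constant reacts at order $1/L$ and the eigenvalue only at a higher order, so that the optimal value is strictly monotone in the dimension.

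In this paper we carry that idea over to the maximization among all open sets. Rather than shortening the cylinder $\Omega\times\R$, we keep only a family of cross-sections of its complement, at mutual distance $\eps$. For the resulting set $\Omega^\eps$, and for $\rho(\Omega)=1$, we show in Theorem~\ref{thm:cyl} that
\begin{equation}\label{eq:cyl}
\lambda_q(\Omega^\eps)\le\lambda_q(\Omega)-c\,\eps^{\frac q{q-1}}\,,\qquad \rho(\Omega^\eps)^2\le 1+\frac{\eps^2}4\,.
\end{equation}
For $q>2$ the gain prevails over the loss, and $\gamma_{N,q}$ strictly decreases with $N$ (Theorem~\ref{thm:mono}). The same mismatch of orders occurs near a single boundary point, and it shows that for $N\ge2$ the supremum $M_N(\infty,q)$ is never attained (Theorem~\ref{thm:nonex}).

We then turn to the hexagonal question. Let $\Lambda$ be the set of vertices of the tiling of the plane by equilateral triangles of circumradius $1$. These are the centers of a hexagonal tiling. We put $H:=\R^2\setminus\Lambda$. For any bounded open set $D$, the ratio $F_{p,q}[D\setminus\eps\Lambda]$ tends to $F_{p,q}[H]$ as $\eps\to0$, by scaling and exhaustion, so the question is whether $M_2(p,q)=F_{p,q}[H]$. The answer depends on the exponents. For $q$ close to $2$ we prove, in Theorem~\ref{thm:hex}, the sharp inequality
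\begin{equation}\label{eq:sharp}
\lambda_q(\Omega)\,\rho(\Omega)^q\ge\lambda_q(H)\qquad\text{for every open $\Omega\subseteq\R^2$ with $0<\rho(\Omega)<\infty$,}
\end{equation}
so the answer is positive for $p=\infty$. For large $q$ and every $p\in[3q,\infty]$ the answer is negative, since cylinders do better (Theorem~\ref{thm:nohex}). Our thresholds for $q$ are not explicit, and we do not decide the remaining exponents.

Inequality~\eqref{eq:sharp} is an analogue of Kershner's theorem on thinnest coverings~\cite{Ker}, and we use the reduction to Delaunay triangles that is classical in that setting. An optimal periodic network of points was found by Briani and Bucur~\cite{BrBu} for the mean-to-max ratio of the distance function. We also borrow the averaging over rotations of Laugesen and Siudeja~\cite{LS}, here applied to a dual vector field, and a second order estimate of Damascelli and Sciunzi~\cite{DS}, whose dependence on $q$ we need to track.

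Section~\ref{sec:est} contains the estimates, and Section~\ref{sec:appl} applies them to the questions above.

\section{Estimates}\label{sec:est}

Throughout, $q>N$, $q':=q/(q-1)$ and $\theta:=(q-N)/(q-1)$. We collect some standard facts. Functions in $W^{1,q}(\R^N)$ are continuous and bounded, and they belong to $W^{1,q}_0(\Omega)$ if and only if they vanish on $\Omega^c$. If $|\Omega|<\infty$, then $\lambda_q(\Omega)$ is attained by an \emph{eigenfunction} $u\ge0$ with $\|u\|_q=1$, which solves $-\Delta_qu=\lambda_q(\Omega)u^{q-1}$ in $\Omega$. It is positive in every component where it does not vanish identically~\cite{Vaz}.

The function $|x|^\theta$ is $q$-harmonic away from the origin, and $1-t^\theta\ge\theta(1-t)$ on $[0,1]$. By comparison in the punctured ball, any $v\ge0$ which is $q$-superharmonic in $B_R(x_0)$ therefore satisfies
\begin{equation}\label{eq:barrier}
v(x)\ge\theta\,v(x_0)\Big(1-\frac{|x-x_0|}R\Big)\qquad\text{in $B_R(x_0)$.}
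\end{equation}
Lastly, a continuous function which is periodic in some variables and vanishes outside $\Omega$ can be used to bound $\lambda_q(\Omega)$ from above by its Rayleigh quotient on one period. It is enough to multiply it by slowly varying cut-off functions.

We begin with the cylindrical estimate.

\begin{thm}\label{thm:cyl}
Let $q>N\ge1$. There is $c=c(N,q)>0$ such that, for every bounded open $\Omega\subseteq\R^N$ with $\rho(\Omega)=1$ and every $0<\eps\le1$, the set
\[
\Omega^\eps:=\R^{N+1}\setminus\big(\Omega^c\times\eps\Z\big)
\]
satisfies~\eqref{eq:cyl}.
\end{thm}

\begin{proof}
Every $x\in\R^N$ is within distance $1$ of $\Omega^c$, and every $t\in\R$ is within distance $\eps/2$ of $\eps\Z$. This gives the bound on the inradius. Let $u$ be an eigenfunction of $\Omega$, and $\lambda:=\lambda_q(\Omega)\in[\gamma_{N,q},\lambda_q(B_1)]$. Constants in this proof depend only on $N$ and $q$.

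\step{I}{The energy of $u$ below a slowly varying envelope.}
For $0<\beta\le1$ let $w(x):=\max_y u(y)e^{-\beta|x-y|}$. Then $w\ge u$ and $|\nabla w|\le\beta w$. Tile $\R^N$ with unit cubes $Q_k$, and let $M_k$ be the maximum of $u$ on $Q_k$. Morrey's inequality gives $\sum_kM_k^q\le C(1+\lambda)\le C$. Since
\[
w(x)^q\le\sum_kM_k^q\,e^{-q\beta\dist(x,Q_k)}\,,
\]
we get $\|w\|_q\le C\beta^{-N/q}$ and $\|\nabla w\|_q\le C\beta^{1-N/q}$. As $q>N$, we can fix $\beta=\beta(N,q)$ so that $\|\nabla w\|_q\le\lambda^{1/q}/2$.

For $0<s\le1$ we test the equation with $\min\{u,sw\}$, which is not smaller than $su$, and find
\[
\int_{\{u<sw\}}|\nabla u|^q+s\int_{\{u\ge sw\}}|\nabla u|^{q-2}\nabla u\cdot\nabla w\ge\lambda s\,.
\]
By H\"older's inequality the second term is at most $\lambda s/2$. Hence
\begin{equation}\label{eq:low}
\int_{\{u<sw\}}|\nabla u|^q\ge\frac{\lambda s}2\,.
\end{equation}

\step{II}{The competitor.}
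Let $\psi(t):=\eps^{-1}\dist(t,\eps\Z)$, whose mean value is $1/4$. For $0<\delta\le1$ set
\[
v(x,t):=\max\{u(x),\,\delta\psi(t)w(x)\}\,.
\]
This function is $\eps$-periodic in $t$, vanishes on $\Omega^c\times\eps\Z$, and is not smaller than $u$. Applying~\eqref{eq:low} with $s=\delta\psi(t)$ on each section, we obtain
\[
\lambda_q(\Omega^\eps)\le\frac1\eps\int_0^\eps\!\!\int_{\R^N}|\nabla v|^q\le\lambda-\frac{\lambda\delta}8+C\Big(\frac\delta\eps\Big)^q\,.
\]
If $\delta=c_1\eps^{q'}$, then $(\delta/\eps)^q=c_1^q\eps^{q'}$. Choosing $c_1$ small concludes the proof.
\end{proof}

The next result is a local counterpart. We open a hole of size $\eps$ in the boundary, and protect the inradius by removing one point at distance of order $\eps^2$.

\begin{thm}\label{thm:hole}
Let $q>N\ge2$, and let $\Omega\subseteq\R^N$ be open and connected, with finite measure and $\rho(\Omega)=1$. Assume that $B_1(e_N)\subseteq\Omega$ and that $B_r(-re_N)\cap\Omega=\emptyset$ for some $0<r\le1$. Then there are $K,c>0$ such that, for all small $\eps$, the set $\Omega':=(\Omega\cup B_\eps)\setminus\{K\eps^2e_N\}$ satisfies
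\[
\rho(\Omega')\le1\,,\qquad\lambda_q(\Omega')\le\lambda_q(\Omega)-c\,\eps^N\,.
\]
\end{thm}

\begin{proof}
We write $x=(x',x_N)$ and $z:=K\eps^2e_N$. For small $\eps$, the points with $|x'|\le2\eps$ and $x_N=-3\eps^2/r$ lie in the exterior ball $B_r(-re_N)$.

\step{I}{The inradius.}
It suffices to show that every ball $B_R(\xi)\subseteq\Omega\cup B_\eps$ with $1<R\le2$ contains $z$. Such a ball contains a point $y\in B_\eps\setminus\Omega$, and $y\notin B_1(e_N)$ gives $y_N\le\eps^2/2$. As $\eps\to0$, any limit of such balls is disjoint from the exterior ball and has the origin in its closure, so it is centered at $Re_N$. Thus $1/2\le\xi_N\le3$ for small $\eps$.

Choose $x$ with $|x'|=2\eps$, $x'\cdot\xi'=2\eps|\xi'|$ and $x_N=-3\eps^2/r$. Then $x\notin\Omega\cup B_\eps$, so that $|\xi-x|>|\xi-y|$. Consequently,
\[
5\eps^2\ge|x|^2\ge2\,\xi\cdot(x-y)\ge2\eps|\xi'|-C\eps^2\,.
\]
Hence $|\xi'|\le C_1\eps$, where $C_1$ depends only on $r$. It follows that
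\[
|\xi-z|^2-|\xi-y|^2\le|z|^2-2\,\xi\cdot(z-y)\le K^2\eps^4+2C_1\eps^2-\Big(K-\frac12\Big)\eps^2\,.
\]
For $K:=2C_1+1$ and small $\eps$ this is negative, and then $z\in B_R(\xi)$.

\step{II}{The gain from the hole.}
Let $u$ be an eigenfunction of $\Omega$, and $\lambda:=\lambda_q(\Omega)$. There are $c_0,C_0>0$ such that
\begin{equation}\label{eq:lin}
c_0\Big(x_N-\frac{|x|^2}2\Big)\le u(x)\le C_0|x|\qquad\text{in $\R^N$.}
\end{equation}
The first bound follows from~\eqref{eq:barrier} in $B_1(e_N)$, and is trivial elsewhere. For the second one, compare $u$, in the annulus $r<|x+re_N|<2r$, with the radial solution of $-\Delta_qf=\lambda\|u\|_\infty^{q-1}$ that equals $0$ on the inner sphere and $\|u\|_\infty$ on the outer one.

Let $0\le\varphi\le1$ be equal to $1$ on $D:=B_{\eps/8}(\eps e_1/2)$ and to $0$ outside $B_{\eps/4}(\eps e_1/2)$, with $|\nabla\varphi|\le8/\eps$. For $0<\delta<c_0/32$ the function $v:=\max\{u,\delta\eps\varphi\}$ satisfies
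\[
\int|\nabla v|^q\le\lambda-\int_{D\cap\{u<\delta\eps\}}|\nabla u|^q+C\delta^q\eps^N\,.
\]
Fix $x'$ with $|x'-\eps e_1/2|<\eps/16$, and consider the vertical segment $-3\eps^2/r\le x_N\le2\delta\eps/c_0$ above it. For $\eps$ small with respect to $\delta$, this segment lies in $D$ and has length at most $3\delta\eps/c_0$. By~\eqref{eq:lin}, along it $\min\{u,\delta\eps\}$ goes from $0$ to $\delta\eps$. By H\"older's inequality, its energy on the segment is at least $(c_0/3)^{q-1}\delta\eps$. We integrate in $x'$ and fix $\delta$ small enough, obtaining
\[
\int|\nabla v|^q\le\lambda-c_2\eps^N\,,\qquad\int v^q\ge1\,,
\]
with $c_2>0$ independent of $\eps$.

\step{III}{The cost of the point.}
We have $v\le C_2|x|$, with $C_2$ independent of $\eps$. The function $\tilde v:=\min\{v,2C_2|x-z|\}$ belongs to $W^{1,q}_0(\Omega')$, and coincides with $v$ outside $B_{2|z|}$. This ball has measure $C\eps^{2N}$. Therefore
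\[
\int|\nabla\tilde v|^q\le\lambda-c_2\eps^N+C\eps^{2N}\,,\qquad\int\tilde v^q\ge1-C\eps^{2N}\,,
\]
and the claim follows.
\end{proof}

For the rest of the section $N=2$. Let $T_0$ be the equilateral triangle whose vertices are three unit vectors $z_1,z_2,z_3$. We place $\Lambda$ so that $T_0$ is one of the tiles, and write $d(x):=\dist(x,\Lambda)$. For a triangle $T$ with sides $\ell_1,\ell_2,\ell_3$ we define
\[
\mu_q(T):=\inf\frac{\int_T|\nabla v|^q}{\int_T|v|^q}\,,\qquad a(T):=\frac{\ell_1^2+\ell_2^2+\ell_3^2}9\,,
\]
where $v$ ranges over the nonzero functions in $W^{1,q}(T)$ that vanish at the three vertices. The main estimate behind~\eqref{eq:sharp} is the following.

\begin{thm}\label{thm:tri}
There is $q_0>2$ with the following property. If $2<q<q_0$ and $T$ is a triangle with circumradius at most $1$, then $a(T)\le1$ and
\[
\mu_q(T)\ge a(T)^{-q/4}\mu_q(T_0)\,.
\]
Moreover, $\lambda_q(H)\le\mu_q(T_0)$.
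\end{thm}

The proof needs some preparation. Until it is complete, $\tau:=q-2$ is small and $c,C$ are absolute constants. We denote by $\av\cdot$ the mean value over $T_0$, and set $\|f\|_s:=\av{|f|^s}^{1/s}$. Let $V$ be the space of functions in $W^{1,q}(T_0)$ that vanish at the vertices. The pointwise bound of $|v-\av v|$ by the Riesz potential of $|\nabla v|$, see~\cite[Lemma~7.16]{GT}, yields
\begin{equation}\label{eq:morrey}
\|v-\av v\|_q\le C\|\nabla v\|_q\,,\qquad\|v\|_\infty\le\frac C\tau\|\nabla v\|_q\qquad\text{for $v\in V$.}
\end{equation}

Let $\mu$ be the minimum of the Rayleigh quotient among the functions in $V$ that are invariant under the symmetries of $T_0$. Let $U\ge0$ be a minimizer with $\|U\|_q=1$. Averaging test functions over the symmetries gives
\begin{equation}\label{eq:EL}
\av{|\nabla U|^{q-2}\nabla U\cdot\nabla v}=\mu\av{U^{q-1}v}\qquad\text{for all $v\in V$.}
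\end{equation}
By reflections, $U$ extends to a periodic function that vanishes on $\Lambda$ and solves $-\Delta_qU=\mu U^{q-1}$ in $H$. In particular, $\lambda_q(H)\le\mu$. Using~\eqref{eq:morrey} for the lower bound, and the test function $d^\theta$ for the upper one, we find
\begin{equation}\label{eq:mu}
c\tau^3\le\mu\le C\tau\,.
\end{equation}
It follows from~\eqref{eq:morrey} and~\eqref{eq:mu} that every $v\in V$ with $v\ge0$, $\|v\|_q=1$ and $\|\nabla v\|_q\le2\mu^{1/q}$ satisfies
\begin{equation}\label{eq:flat}
\|v-1\|_q\le C\tau^{1/3}\,,\qquad\|v\|_\infty^{\,q-2}\le C\,.
\end{equation}
This applies in particular to $U$. The next lemma controls the degeneracy of the equation at the critical points of $U$.

\begin{lem}\label{lem:neg}
If $\tau$ is small enough, then $\av{|\nabla U|^{2-q}}\le C$.
\end{lem}

\begin{proof}
By~\eqref{eq:flat} there is $x_0\in B_{1/4}$ with $U(x_0)\ge1/2$. We apply~\eqref{eq:barrier} first in $B_{3/4}(x_0)$ and then in $B_1$, both contained in $H$. This gives $U\ge\theta^2(1-|x|)/3$ in $B_1$. Since $1-|x|\ge c\,d(x)$ on $T_0$, the function $f:=\mu U^{q-1}$ satisfies, by~\eqref{eq:mu},
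\begin{equation}\label{eq:f}
f\ge c\,\tau^7d^2\,.
\end{equation}
Moreover, $f\in C^{1,\alpha}_{\rm loc}(H)$ by~\cite{Tol}, and $|\nabla f|\le C|\nabla U|$ by~\eqref{eq:flat}.

We now argue as in~\cite{DS}. Let $\eta$ be Lipschitz, with support in a smooth open set $D\Subset H$. For $\sigma>0$ let $W$ solve
\[
-\operatorname{div}(g^{q-2}\nabla W)=f\ \text{ in $D$}\,,\qquad W=U\ \text{ on $\partial D$}\,,\qquad g:=(\sigma+|\nabla W|^2)^{1/2}\,.
\]
Then $W\in C^3(D)$ by~\cite{Tol} and Schauder theory, and $W\to U$ in $W^{1,q}(D)$ as $\sigma\to0$. The matrix $\mathcal A:=g^{q-2}(I+\tau g^{-2}\nabla W\otimes\nabla W)$ lies between $g^{q-2}I$ and $2g^{q-2}I$, and
\[
\mathcal A:D^2W=-f\,,\qquad-\operatorname{div}(\mathcal A\nabla\partial_iW)=\partial_if\,.
\]
Set $Q:=\sum_i\mathcal A\nabla\partial_iW\cdot\nabla\partial_iW$. The first equation gives $f^2\le Cg^{q-2}Q$. Since $g\nabla g=\sum_i\partial_iW\,\nabla\partial_iW$, we also have $\mathcal A\nabla g\cdot\nabla g\le Q$. Testing the second equation with $\eta^2g^{-1/2}\partial_iW$ and summing over $i$, we get
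\[
\int\eta^2g^{-\frac12}\Big(Q-\frac12\mathcal A\nabla g\cdot\nabla g\Big)=-2\int\eta g^{\frac12}\mathcal A\nabla g\cdot\nabla\eta+\int\eta^2g^{-\frac12}\nabla f\cdot\nabla W\,.
\]
By Young's inequality, this implies
\[
\int\eta^2f^2g^{\frac32-q}\le C\int\eta^2g^{-\frac12}Q\le C\int\Big(g^{q-\frac12}|\nabla\eta|^2+\eta^2g^{\frac12}|\nabla f|\Big)\,.
\]
Take $\eta=(d-\delta)^+\chi$, where $\chi$ is a fixed cut-off function equal to $1$ on $T_0$. We let $\sigma\to0$ and then $\delta\to0$. The right-hand side stays below an absolute constant, because $\|\nabla U\|_q\le1$ and $U$ is periodic. Fatou's lemma and~\eqref{eq:f} give
\[
\av{d^6|\nabla U|^{\frac32-q}}\le C\tau^{-14}\,.
\]
Finally, let $s:=2\tau/(1+2\tau)$, so that $s(q-3/2)=\tau$ and $s/(1-s)=2\tau$. By H\"older's inequality,
\[
\av{|\nabla U|^{-\tau}}\le(C\tau^{-14})^s\av{d^{-12\tau}}^{1-s}\,,
\]
which is bounded for $\tau\le1/12$.
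\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Write $a:=a(T)$. It is enough to show that $a\le1$ and that $\mu_q(T)\ge a^{-q/4}\mu$ for small $\tau$. Indeed, the choice $T=T_0$ then gives $\mu_q(T_0)=\mu$, and we already know that $\lambda_q(H)\le\mu$.

\step{I}{The geometry of $T$.}
Up to a rigid motion, $T=AT_0$ with $A$ symmetric and positive definite. Summing the squares of the sides shows that $\operatorname{tr}(A^2)=2a$. Thus $A^2=aI+B$, where $B$ has eigenvalues $\pm b$ with $0\le b<a$. If $O$ and $R\le1$ are the circumcenter and the circumradius of $T$, then
\[
R^2=|Az_k-O|^2=a+Bz_k\cdot z_k-2z_k\cdot AO+|O|^2\,,\qquad k=1,2,3\,.
\]
Averaging over $k$ gives $R^2=a+|O|^2$, and hence $Bz_k\cdot z_k=2z_k\cdot AO$. Squaring and summing, we find $b^2=4|AO|^2\le4(a+b)|O|^2$. Therefore
\begin{equation}\label{eq:ab}
a\le1\,,\qquad b^2\le8(1-a)\,.
\end{equation}

\step{II}{The deficit $\Delta$.}
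Suppose that $\mu_q(T)<a^{-q/4}\mu$, and set $\kappa:=\mu^{-1/q}$. Pulling a test function back to $T_0$, we find $u\in V$ with $u\ge0$ and $\|u\|_q=1$ such that
\[
Y:=\kappa\,a^{1/4}A^{-1}\nabla u\qquad\text{satisfies}\qquad\|Y\|_q<1\,.
\]
Let $S:=a^{-1/2}A$, $X:=\kappa\nabla U$ and $J(e):=|e|^{q-2}e$. Then $\|X\|_q=1$ and $\kappa\nabla u=a^{1/4}SY$. By~\eqref{eq:EL},
\begin{equation}\label{eq:m}
m:=\av{U^{q-1}u}=a^{1/4}\av{SJ(X)\cdot Y}\,.
\end{equation}

Let $\mathcal R$ be the rotation by $2\pi/3$. Since $\operatorname{tr}(S^2)=2$, we have $\frac13\sum_{j=0}^2|S\mathcal R^je|^2=|e|^2$ for all $e\in\R^2$. Moreover, $X(\mathcal Rx)=\mathcal RX(x)$, and $t\mapsto t^{q'/2}$ is concave. Hence
\begin{equation}\label{eq:dual}
\|SJ(X)\|_{q'}\le\|J(X)\|_{q'}=1\,.
\end{equation}
By~\eqref{eq:m} and H\"older's inequality, $0\le m<a^{1/4}$. So the deficit $\Delta:=1-m$ satisfies
\begin{equation}\label{eq:pos}
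\Delta>0\,,\qquad1-a\le4\Delta\,.
\end{equation}
As $|S|\le\sqrt2$, the estimates~\eqref{eq:flat} apply to $u$ as well. In particular,
\begin{equation}\label{eq:small}
\Delta=\av{U^{q-1}(U-u)}\le\|u-U\|_q\le C\tau^{1/3}\,.
\end{equation}
From~\eqref{eq:ab}, \eqref{eq:pos} and~\eqref{eq:small} we deduce that
\begin{equation}\label{eq:S}
|S-I|+|a^{1/4}S-I|\le C\sqrt\Delta\,.
\end{equation}

\step{III}{The deficit controls the gradient of $u-U$.}
Define $Z$ by $J(Z)=SJ(X)$. Explicitly, $Z=|X|\,|Se|^{q'-2}Se$ with $e=X/|X|$, and $Z=0$ where $X=0$. By~\eqref{eq:dual} and~\eqref{eq:S}, we have $\|Z\|_q\le1$ and $|Z-X|\le C\sqrt\Delta\,|X|\le|X|/2$. The convexity of $t\mapsto t^{q/2}$, used between $|Z|^2$ and $|Y|^2$, gives
\[
\frac12|Z|^{q-2}|Y-Z|^2\le\frac{|Y|^q}q+\frac{|Z|^q}{q'}-J(Z)\cdot Y\,.
\]
By~\eqref{eq:m}, the mean of the right-hand side is at most $1-a^{-1/4}m\le\Delta$. Setting $\phi:=u-U$, we have
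\[
\kappa\nabla\phi=a^{1/4}S(Y-Z)+(a^{1/4}SZ-X)\,,\qquad|a^{1/4}SZ-X|\le C\sqrt\Delta\,|X|\,.
\]
Thus $\av{|X|^{q-2}|\kappa\nabla\phi|^2}\le C\Delta$, that is,
\[
\av{|\nabla U|^{q-2}|\nabla\phi|^2}\le C\mu\Delta\,.
\]
We now use the embedding of $W^{1,1}(T_0)$ into $L^2(T_0)$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:neg}. They yield
\begin{equation}\label{eq:osc}
\|\phi-\av\phi\|_2^2\le C\av{|\nabla\phi|}^2\le C\mu\Delta\,.
\end{equation}

\step{IV}{The conclusion.}
By Taylor's formula and~\eqref{eq:flat},
\[
\Delta=\Big\langle\frac{u^q}q-\frac{U^q}q-U^{q-1}\phi\Big\rangle\le\frac{q-1}2\av{\max\{u,U\}^{q-2}\phi^2}\le C\|\phi\|_2^2\,.
\]
Again by~\eqref{eq:flat}, we have $\av{U^{q-1}}\ge1/2$ and $\|U^{q-1}\|_2\le C$. The identity $\Delta=-\av{U^{q-1}\phi}$ then gives $|\av\phi|\le2\Delta+C\|\phi-\av\phi\|_2$. Together with~\eqref{eq:osc}, \eqref{eq:small} and~\eqref{eq:mu}, this shows that
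\[
\Delta\le C(\Delta+\mu)\Delta\le C\tau^{1/3}\Delta\,.
\]
For small $\tau$ this contradicts $\Delta>0$.
\end{proof}

Our last estimate concerns large exponents.

\begin{thm}\label{thm:large}
There is an absolute constant $c>0$ such that $\lambda_q(H)\ge c\,q^{3/2}$ for all $q\ge3$.
\end{thm}

\begin{proof}
Let $u\in C_c^\infty(H)$ and let $x\in T_0$ be different from the vertices. Let $y$ be a nearest vertex, $\ell:=|x-y|=d(x)$, and $n$ a unit vector orthogonal to $x-y$. For $|s|\le q^{-1/2}$ put $y_s:=(x+y)/2+s\ell n$. The segments joining $y_s$ to $x$ and to $y$ lie in $B_2$, and have length at most $\frac\ell2(1+4/q)^{1/2}$.

The map $(t,s)\mapsto x+t(y_s-x)$, with $0<t<1$, has Jacobian $t\ell^2/2$. By H\"older's inequality with the weight $t$, the mean value over $s$ of $|u(x)-u(y_s)|$ is at most
\[
\frac\ell2\Big(1+\frac4q\Big)^{\frac12}\Big(\frac{q-1}{q-2}\Big)^{\frac{q-1}q}\bigg(\frac{\sqrt q}{\ell^2}\int_{B_2}|\nabla u|^q\bigg)^{\frac1q}\,.
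\]
The same bound holds with $y$ in place of $x$, and $u(y)=0$. Hence
\begin{equation}\label{eq:two}
|u(x)|^q\le4e^2\sqrt q\,d(x)^{q-2}\int_{B_2}|\nabla u|^q\,.
\end{equation}
The points of $T_0$ for which $y$ is a nearest vertex form a kite. The convex function $|x-y|$ equals $1$ at the vertex $0$ of this kite, and is at most $\sqrt3/2$ at the other three. Thus $d(x)\le1-(1-\sqrt3/2)|x|$ on $T_0$, so that $\int_{T_0}d^{q-2}\le Cq^{-2}$. We integrate~\eqref{eq:two} over $T_0$ and sum the analogous inequalities over all the tiles. The corresponding discs have bounded overlap, so $\int|u|^q\le Cq^{-3/2}\int|\nabla u|^q$.
\end{proof}

\section{Applications}\label{sec:appl}

We first draw the consequences of the two perforation estimates, which hold in every dimension.

\begin{thm}\label{thm:mono}
If $q>N\ge2$, then $\gamma_{N,q}<\gamma_{N-1,q}$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:cyl} along a minimizing sequence of bounded sets in $\R^{N-1}$ with inradius $1$. The constant in~\eqref{eq:cyl} does not depend on the set, so
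\[
\gamma_{N,q}\le\big(\gamma_{N-1,q}-c\,\eps^{q'}\big)\Big(1+\frac{\eps^2}4\Big)^{q/2}\qquad\text{for $0<\eps\le1$.}
\]
Since $q'<2$, the right-hand side is smaller than $\gamma_{N-1,q}$ for small $\eps$.
\end{proof}

\begin{thm}\label{thm:nonex}
If $q>N\ge2$, then $\lambda_q(\Omega)\rho(\Omega)^q>\gamma_{N,q}$ for every nonempty open set $\Omega\subseteq\R^N$ of finite measure. Equivalently, $M_N(\infty,q)$ is not attained.
\end{thm}

\begin{proof}
Suppose that equality holds for $\Omega$. A component that carries an eigenfunction has the same eigenvalue and no larger inradius, so it is optimal too. We can thus assume that $\Omega$ is connected, with $\rho(\Omega)=1$. Let $u$ be an eigenfunction.

Fix $y\in\partial\Omega$ and $\delta>0$. We have $\lambda_q(\Omega\cup B_\delta(y))<\lambda_q(\Omega)$. Otherwise $u$ would be an eigenfunction of this connected set, and it would be positive at $y$. By optimality, $\Omega\cup B_\delta(y)$ then contains a ball with radius in $(1,1+\delta)$, which necessarily meets $B_\delta(y)$. Letting $\delta\to0$, we find $x$ such that $|x-y|\le1$ and $B_1(x)\subseteq\Omega\cup\{y\}$. Hence either $y$ is an isolated point of $\Omega^c$, or it lies on the boundary of a unit ball contained in $\Omega$.

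In both cases $\Omega$ has lower density at least $1/2$ at $y$. By Lebesgue's density theorem, $|\partial\Omega|=0$. Since $|\Omega|<\infty$, there is then a point outside $\overline\Omega$. A nearest point $y\in\partial\Omega$ is touched by an exterior ball. It is not isolated in $\Omega^c$, so it is also touched by an interior unit ball. After a rigid motion Theorem~\ref{thm:hole} applies, and it contradicts the optimality of $\Omega$.
\end{proof}

We now come to the planar problem.

\begin{thm}\label{thm:hex}
If $2<q<q_0$, then~\eqref{eq:sharp} holds. That is,
\[
\gamma_{2,q}=\lambda_q(H)=\mu_q(T_0)\,,\qquad M_2(\infty,q)=F_{\infty,q}[H]\,.
\]
\end{thm}

\begin{proof}
Let $\rho(\Omega)=1$ and $\eps>0$, and let $\Gamma$ be a maximal $\eps$-separated subset of $\Omega^c$. Every point of the plane is within distance $1+\eps$ of $\Gamma$. Consider a Delaunay triangulation of $\Gamma$. This is a locally finite tiling of the plane by triangles with vertices in $\Gamma$, whose open circumscribed discs contain no point of $\Gamma$. All the circumradii are therefore at most $1+\eps$.

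Any $u\in C_c^\infty(\Omega)$ vanishes at all the vertices. We apply Theorem~\ref{thm:tri}, suitably rescaled, on each triangle and sum, obtaining
\[
\int|\nabla u|^q\ge(1+\eps)^{-q}\mu_q(T_0)\int|u|^q\,.
\]
Letting $\eps\to0$ gives $\gamma_{2,q}\ge\mu_q(T_0)\ge\lambda_q(H)$. Since $\rho(H)=1$, we also have $\gamma_{2,q}\le\lambda_q(H)$.
\end{proof}

\begin{rem}[Location of the points]
Let $2<q<q_0$, and let $\Gamma$ be a locally finite set with $\rho(\R^2\setminus\Gamma)\le1$. Take $u\in W^{1,q}_0(\R^2\setminus\Gamma)$ with $\int|u|^q=1$. Since $a^{-q/4}\ge1+(1-a)/2$ for $0<a\le1$, summing Theorem~\ref{thm:tri} over the Delaunay triangles gives
\[
\sum_T\big(1-a(T)\big)\int_T|u|^q\le2\left(\frac{\int|\nabla u|^q}{\gamma_{2,q}}-1\right).
\]
By~\eqref{eq:ab}, a triangle with $a(T)$ close to $1$ is close to a copy of $T_0$. So, if $u$ is almost optimal, almost all of its mass lies on triangles that are almost congruent to those of $\Lambda$.
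\end{rem}

For large exponents the lattice is beaten by the cylinder over an interval.

\begin{thm}\label{thm:nohex}
There is $q_1$ such that $F_{p,q}[H]<M_2(p,q)$ whenever $q>q_1$ and $3q\le p\le\infty$. Moreover, $\lambda_q(H)\ge c\sqrt q\,\gamma_{2,q}$ for all $q\ge3$, with an absolute constant $c>0$.
\end{thm}

\begin{proof}
Let $\Sigma:=(-1,1)\times\R$. By exhaustion with rectangles, $M_2(p,q)\ge F_{p,q}[\Sigma]$. For $1<s<\infty$ we have
\[
s-1\le\lambda_s(\Sigma)=\gamma_{1,s}=(s-1)\Big(\frac\pi{s\sin(\pi/s)}\Big)^s\le s+1\,,
\]
where the upper bound comes from the test function $1-|t|$. Theorem~\ref{thm:large} gives $\lambda_q(H)\ge c\sqrt q\,\gamma_{1,q}$. This proves the first claim for $p=\infty$ and, by Theorem~\ref{thm:mono}, the second claim.

For $3q\le p<\infty$, the test function $1-|x|$ on $B_1\subseteq H$ gives $\lambda_p(H)\le(p+1)(p+2)/2\le2p\,\lambda_p(\Sigma)$. Since $(2p)^{1/p}$ is decreasing,
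\[
\frac{F_{p,q}[H]}{F_{p,q}[\Sigma]}\le(2p)^{\frac1p}\big(c\sqrt q\big)^{-\frac1q}\le\left(\frac{(6q)^{1/3}}{c\sqrt q}\right)^{\frac1q},
\]
which is smaller than $1$ for large $q$.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:mono} the strip is not optimal for $p=\infty$ either. We do not know the optimal configuration for large $q$, nor the exponent at which $H$ ceases to be optimal. For finite $p$, we do not know whether $M_N(p,q)$ is attained.
\end{rem}

Theorems~\ref{thm:hex} and~\ref{thm:nohex} together give the following answer to the question of~\cite{BBP}.

\begin{cor}
Let $D\subseteq\R^2$ be a nonempty bounded open set. As $\eps\to0$, the hexagonally perforated sets $D\setminus\eps\Lambda$ are maximizing for $F_{\infty,q}$ if $2<q<q_0$. They are not maximizing for $F_{p,q}$ if $q>q_1$ and $p\ge3q$.
\end{cor}

\end{document}
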